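\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RC}{{\rm RC}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\Chr}{{\rm Chr}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\title{Rado's Conjecture at All Infinite Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from an inaccessible limit of supercompact cardinals, we build a model of ${\rm ZFC}$ in which Rado's conjecture holds at every infinite cardinal $\kappa$, regular or singular. That is, a family of intervals of a linear order splits into $\kappa$ pairwise disjoint subfamilies as soon as each of its subfamilies of size at most $\kappa^+$ does.

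\medskip\noindent\textbf{MSC.} 03E05, 03E35, 03E55, 05C63
\end{abstract}

\section{Introduction}

Call a family of intervals of a linear order \emph{$\kappa$-decomposable} if it is the union of $\kappa$ subfamilies, each consisting of pairwise disjoint intervals. For finite $\kappa$, this property is decided by the subfamilies with $\kappa+1$ members. Rado's conjecture, which originates in \cite{Rado}, is the infinite analogue of this fact. For an infinite cardinal $\kappa$, it reads as follows.

\begin{quote}
$\RC(\kappa)$: a family of intervals of a linear order is $\kappa$-decomposable whenever all its subfamilies of size at most $\kappa^+$ are $\kappa$-decomposable.
\end{quote}

Todor\v{c}evi\'c \cite{Tod83} translated the conjecture into a reflection principle for non-special trees, and proved that $\RC(\aleph_0)$ holds after a supercompact cardinal is L\'evy collapsed to $\aleph_2$. He later showed that this instance alone implies $2^{\aleph_0}\le\aleph_2$, Chang's Conjecture and the Singular Cardinals Hypothesis \cite{Tod93}. Large cardinals are therefore unavoidable. The name ``Rado's Conjecture'' is now usually reserved for $\RC(\aleph_0)$.

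Todor\v{c}evi\'c's argument adapts to one prescribed cardinal $\kappa$, by turning a supercompact cardinal into $\kappa^{++}$. To obtain the whole conjecture, one must do this at every cardinal, and each instance has to survive the collapses performed for all the larger ones. We show that it does.

\begin{theorem*}
If there is an inaccessible limit of supercompact cardinals, then there is a model of ${\rm ZFC}$ in which $\RC(\kappa)$ holds for every infinite cardinal $\kappa$.
\end{theorem*}

In this model, an interval graph of chromatic number at least $\lambda\ge\aleph_0$ always has a subgraph whose size and chromatic number are both exactly $\lambda$.

We are not aware of an earlier statement of the theorem, but the proof combines known techniques and we claim no new method. Its combinatorial part adapts Todor\v{c}evi\'c's proof that countably closed forcing does not specialise trees \cite{Tod83}. We carry this out directly for intervals, without any assumption on the regularity of $\kappa$ or on cardinal arithmetic. The forcing part uses Silver's master conditions and the absorption of closed forcings into a L\'evy collapse. Iterated collapses of supercompact cardinals were used in this way by Magidor \cite{Mag}; see \cite{Cum} for an exposition.

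Section \ref{sec2} collects the preliminaries. In Section \ref{sec3}, we prove that closed forcing cannot decompose a family of intervals. Section \ref{sec4} contains the forcing construction, and the main theorem is deduced in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

We write $p\le q$ when the condition $p$ extends $q$. Let $\theta$ be regular. A forcing is \emph{$\theta$-closed} if each descending sequence of length less than $\theta$ has a lower bound. It is \emph{$\theta$-directed closed} if each directed subset of size less than $\theta$ has one.

\subsection{Intervals}

An \emph{interval} of a linear order is a nonempty convex subset of it. We regard a family $\I$ of intervals as a graph, in which two distinct intervals are adjacent when they intersect. Thus $\I$ is $\kappa$-decomposable exactly when its chromatic number $\Chr(\I)$ is at most $\kappa$. A \emph{clique} is a family of pairwise intersecting intervals. We shall use the obvious fact that the union of a connected family of intervals is convex.

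\subsection{Collapses and Embeddings}

For a regular cardinal $\theta$ and a set of ordinals $A$, let $\Col(\theta,A)$ be the product, with supports of size less than $\theta$, of the collapses $\Col(\theta,\alpha)$ for $\alpha\in A$. We write $\Col(\theta,<\!\lambda)$ when $A=\lambda$. These forcings are $\theta$-directed closed. If $\lambda>\theta$ is inaccessible, then $\Col(\theta,<\!\lambda)$ is $\lambda$-c.c.\ and forces $\lambda=\theta^+$.

The next three facts are standard, and can be found in \cite{Cum} and \cite{Jech}.

\begin{fact}[absorption]\label{absorb}
Suppose $\theta$ is regular, $\lambda'$ is inaccessible, and $\theta<\lambda<\lambda'$. If $\QQ$ is a $\theta$-closed forcing of size less than $\lambda'$, then $\QQ\times\Col(\theta,[\lambda,\lambda'))$ is forcing equivalent to $\Col(\theta,[\lambda,\lambda'))$.
\end{fact}

\begin{fact}[Silver]\label{lift}
Let $j:N\to M$ be an elementary embedding between transitive models of ${\rm ZFC}$. Suppose $G$ is $\PP$-generic over $N$, that $G^*$ is $j(\PP)$-generic over $M$, and that $j[G]\subseteq G^*$. Then $j$ extends to an elementary embedding from $N[G]$ into $M[G^*]$ which sends $G$ to $G^*$.
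\end{fact}

\begin{fact}\label{sc}\leavevmode
\begin{enumerate}
\item {\rm (L\'evy--Solovay)} A supercompact cardinal $\lambda$ remains supercompact after any forcing of size less than $\lambda$.
\item {\rm (Solovay)} If $\nu$ is a singular strong limit cardinal above a supercompact cardinal, then $2^\nu=\nu^+$.
\end{enumerate}
\end{fact}

\section{Intervals and Closed Forcing}\label{sec3}

Throughout this section, $\kappa$ is an infinite cardinal and $\I$ is a family of intervals of a linear order $L$. We first arrange $\I$ along a tree, by repeatedly removing a clique from each connected component.

\begin{definition}\label{derive}
We define a decreasing sequence of families $\I_\xi$ by recursion. Let $\I_0=\I$, and take intersections at limit stages. The connected components of $\I_\xi$ are called the \emph{nodes of level $\xi$}. For each such node $C$, choose a point $x_C\in\bigcup C$ and put
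\[
K_C=\{I\in C: x_C\in I\}.
\]
Let $\I_{\xi+1}$ be obtained from $\I_\xi$ by removing $K_C$ for every node $C$ of level $\xi$.
\end{definition}

Each $K_C$ is a nonempty clique. If $\xi<\eta$, then every node $D$ of level $\eta$ is contained in a unique node $C$ of level $\xi$, and $x_C\notin\bigcup D$. In particular, the level of a node is unique.

\begin{lemma}\label{height}
If every clique in $\I$ has size at most $\kappa$, then $\I_{\kappa^+}=\varnothing$.
\end{lemma}
\begin{proof}
Suppose that $J\in\I_{\kappa^+}$. For $\xi<\kappa^+$, let $C_\xi$ be the node of level $\xi$ containing $J$, and let $x_\xi=x_{C_\xi}$. Then $x_\xi\notin J$. By symmetry, we may assume that
\[
E=\{\xi<\kappa^+: x_\xi \text{ lies below } J\}
\]
is unbounded. If $\xi<\eta$ are in $E$, then $\bigcup C_\eta$ is convex, includes $J$ and omits $x_\xi$. Hence $x_\xi<x_\eta$.

Fix $\xi\in E$. As $C_\xi$ is connected, it contains a finite path from a member of $K_{C_\xi}$ to $J$. The union of this path is convex, so it contains $x_\eta$ for every $\eta\in E\setminus\xi$. Therefore one interval $I_\xi$ on the path contains $x_\eta$ for unboundedly many $\eta\in E$. By convexity, it contains $x_\eta$ for all sufficiently large $\eta\in E$.

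It follows that $\{I_\xi:\xi\in E\}$ is a clique. Moreover, if $x_\eta\in I_\xi$ and $\zeta\in E$ is above $\eta$, then $I_\zeta\ne I_\xi$, because no member of $C_\zeta$ contains $x_\eta$. Since $\kappa^+$ is regular, this clique has size $\kappa^+$, a contradiction.
\end{proof}

\begin{proposition}\label{preserve}
If $\I$ is $\kappa$-decomposable in a generic extension by a $\kappa^+$-closed forcing, then it is $\kappa$-decomposable in the ground model.
\end{proposition}
\begin{proof}
Let $p$ force that $\dot c:\I\to\kappa$ gives different values to adjacent intervals. The forcing preserves $\kappa^+$, so every clique in $\I$ has size at most $\kappa$. By Lemma \ref{height}, all nodes have level less than $\kappa^+$, and the sets $K_C$ partition $\I$.

By recursion on the level, we choose for each node $C$ a condition $p_C\le p$ such that
\begin{enumerate}
\item $p_C\le p_B$ whenever $B\supseteq C$ is a node of lower level, and
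\item $p_C$ decides $\dot c(I)$ for every $I\in K_C$.
\end{enumerate}
The conditions $p_B$ in the first item form a descending sequence of length less than $\kappa^+$, and so they have a lower bound below $p$. As $|K_C|\le\kappa$, another descending sequence of length at most $\kappa$ takes care of the second item.

For $I\in K_C$, let $c(I)$ be the value of $\dot c(I)$ forced by $p_C$. We check that $c$ is a proper colouring. Suppose $I\in K_C$ and $J\in K_D$ are adjacent, where $C$ has level $\xi$ and $D$ has level at least $\xi$. Both intervals belong to $\I_\xi$, so $J\in C$, and hence $D\subseteq C$. Thus $p_D\le p_C$. Consequently, $p_D$ forces both $\dot c(I)=c(I)$ and $\dot c(J)=c(J)$, which gives $c(I)\ne c(J)$.
\end{proof}

\section{The Forcing Construction}\label{sec4}

\subsection{Indestructibility at One Cardinal}

The following proposition lets us treat the cardinals one at a time.

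\begin{proposition}\label{indestructible}
Let $\kappa$ be an infinite cardinal, let $\lambda>\kappa$ be supercompact, and let $G$ be $\Col(\kappa^+,<\!\lambda)$-generic over $V$. Suppose that $\QQ$ is a $\lambda$-directed closed forcing in $V[G]$, and that $H$ is $\QQ$-generic over $V[G]$. Then $\RC(\kappa)$ holds in $V[G][H]$.
\end{proposition}
\begin{proof}
Put $\theta=\kappa^+$. In $V[G][H]$, let $\I$ be a family of intervals which is not $\kappa$-decomposable, and enumerate it without repetitions as $\vec I=\langle I_\alpha:\alpha<\mu\rangle$. We may assume that the underlying set of $\QQ$ is an ordinal. Fix a cardinal $\chi$ above this ordinal, $\mu$ and $\lambda$. In $V$, let $j:V\to M$ be an elementary embedding with critical point $\lambda$ such that $j(\lambda)>\chi$ and ${}^\chi M\subseteq M$. We extend $j$ in two steps.

\medskip
\textbf{Step 1: the collapse.}
Let $\CC=\Col(\theta,[\lambda,j(\lambda)))$. The models $V$, $M$, $M[G]$, $V[G]$ and $V[G][H]$ have the same sequences of ordinals of length less than $\theta$. So they all compute the same $\CC$, and $\CC$ is $\theta$-closed in each of them. We have
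\[
j(\Col(\theta,<\!\lambda))\cong\Col(\theta,<\!\lambda)\times\CC.
\]

A nice name for the order of $\QQ$ has hereditary size at most $\chi$, so $\QQ\in M[G]$. In $M[G]$, the forcing $\QQ$ is $\theta$-closed and has size less than the inaccessible cardinal $j(\lambda)$.

Let $K$ be $\CC$-generic over $V[G][H]$. Then $H\times K$ is $\QQ\times\CC$-generic over $M[G]$. By Fact \ref{absorb}, applied in $M[G]$, there is a filter $K'$ which is $\CC$-generic over $M[G]$ and satisfies $M[G][K']=M[G][H][K]$. Call this model $M_1$. As $j$ is the identity on $G$, Fact \ref{lift} yields an extension
\[
j:V[G]\to M_1.
\]

\textbf{Step 2: the forcing $\QQ$.}
Both $H$ and $j\upharpoonright\chi$ belong to $M_1$, and therefore so does $j[H]$. In $M_1$, this is a directed subset of $j(\QQ)$ of size less than $j(\lambda)$. By elementarity, it has a lower bound $q\in j(\QQ)$.

Let $H^*\ni q$ be $j(\QQ)$-generic over $V[G][H][K]$. Then $j[H]\subseteq H^*$, and Fact \ref{lift} gives
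\[
j:V[G][H]\to M_1[H^*].
\]

Every sequence of ordinals of length less than $\theta$ in $V[G][H][K]$ lies in $V$, and hence in $M$. Since the underlying set of $j(\QQ)$ is an ordinal, $j(\QQ)$ is $\theta$-closed in $V[G][H][K]$. Thus
\[
W=V[G][H][K][H^*]
\]
is an extension of $V[G][H]$ by a $\theta$-closed forcing. By Proposition \ref{preserve}, $\I$ is not $\kappa$-decomposable in $W$.

\medskip
Now let
\[
\J=\{j(\vec I)(\beta):\beta\in j[\mu]\}.
\]
This is a subfamily of $j(\I)$, and it belongs to $M_1[H^*]$ because $j[\mu]\in M$. It has size at most $\theta$ there, since $\mu<j(\lambda)$. In $W$, the map $I_\alpha\mapsto j(I_\alpha)$ is a graph isomorphism from $\I$ onto $\J$. So $\J$ is not $\kappa$-decomposable in $W$, and hence not in the submodel $M_1[H^*]$ either.

The embedding $j$ fixes $\kappa$ and $\theta$. By elementarity, in $V[G][H]$ the family $\I$ has a subfamily of size at most $\theta$ which is not $\kappa$-decomposable.
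\end{proof}

\subsection{The Iteration}

Let $\Theta$ be the least inaccessible limit of supercompact cardinals. We define an increasing sequence $\langle\theta_\alpha:\alpha<\Theta\rangle$ of regular cardinals as follows.
\begin{itemize}
\item $\theta_0=\omega_1$.
\item $\theta_{\alpha+1}$ is the least supercompact cardinal above $\theta_\alpha$.
\item If $\alpha$ is a limit ordinal, then $\theta_\alpha=\nu_\alpha^+$, where $\nu_\alpha=\sup_{\beta<\alpha}\theta_\beta$.
\end{itemize}
The sequence is cofinal in $\Theta$. Each $\nu_\alpha$ is a strong limit cardinal, and it is singular by the minimality of $\Theta$.

\begin{definition}
Let $\langle\PP_\alpha:\alpha\le\Theta\rangle$ be the iteration whose iterand at stage $\alpha$ is $\Col(\theta_\alpha,<\!\theta_{\alpha+1})$, as computed in the extension by $\PP_\alpha$. We take inverse limits at all limit ordinals below $\Theta$, and the direct limit at $\Theta$.
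\end{definition}

\begin{lemma}\label{iteration}
The following hold for every $\alpha<\Theta$.
\begin{enumerate}
\item $\PP_\alpha$ has a dense subset of size at most $\theta_\alpha$, and it forces that $\theta_\alpha$ is a successor cardinal.
\item If $\alpha<\beta\le\Theta$, then $\PP_\beta$ is equivalent to $\PP_{\alpha+1}*\dot\QQ$, where $\dot\QQ$ is forced to be $\theta_{\alpha+1}$-directed closed.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on the length of the iteration. The second item is the usual factor lemma, see \cite{Cum}. Indeed, every iterand from stage $\alpha+1$ onwards is forced to be $\theta_{\alpha+1}$-directed closed, and a direct limit is taken only at $\Theta$, which remains inaccessible after $\PP_{\alpha+1}$. So lower bounds of small directed sets can be formed coordinatewise.

The first item is trivial for $\alpha=0$. At successor stages, it follows from the basic properties of the L\'evy collapse. Let $\alpha$ be a limit ordinal. Then $\PP_\alpha$ has a dense subset of size at most $2^{\nu_\alpha}$, which equals $\theta_\alpha$ by Fact \ref{sc}. By the inductive hypothesis and the second item, every $\theta_\beta$ with $\beta<\alpha$ remains a cardinal, and hence so does $\nu_\alpha$.

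Suppose that $\theta_\alpha$ were collapsed. As $\nu_\alpha$ is singular, the new cofinality of $\theta_\alpha$ would be less than $\theta_{\beta+1}$ for some $\beta<\alpha$. By the second item, a cofinal sequence of that length would already be added by $\PP_{\beta+1}$. This is impossible, since $\PP_{\beta+1}$ has a dense subset of size less than $\theta_\alpha$. So $\theta_\alpha$ remains the successor of $\nu_\alpha$.
\end{proof}

\begin{corollary}\label{cardinals}
After forcing with $\PP_\Theta$, the cardinal $\Theta$ is inaccessible, and the infinite successor cardinals below $\Theta$ are exactly the $\theta_\alpha$.
\end{corollary}
\begin{proof}
By Lemma \ref{iteration}, every sequence of ordinals of length less than $\Theta$ is added by some $\PP_{\alpha+1}$, which is equivalent to a forcing of size less than $\Theta$. Hence $\Theta$ remains inaccessible. The same lemma shows that each $\theta_\alpha$ is a successor cardinal in the extension. All cardinals strictly between $\theta_\alpha$ and $\theta_{\alpha+1}$ are collapsed, so the only other infinite cardinals below $\Theta$ are $\omega$ and the limit cardinals $\nu_\alpha$.
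\end{proof}

\section{Conclusion}\label{sec5}

\begin{theorem}\label{main}
Let $\Theta$ be the least inaccessible limit of supercompact cardinals, and let $G$ be $\PP_\Theta$-generic over $V$. Then $(V_\Theta)^{V[G]}$ is a model of ${\rm ZFC}$ in which $\RC(\kappa)$ holds for every infinite cardinal $\kappa$.
\end{theorem}
\begin{proof}
By Corollary \ref{cardinals}, $N=(V_\Theta)^{V[G]}$ is a model of ${\rm ZFC}$. Let $\kappa$ be an infinite cardinal of $N$, and let $\alpha$ be such that $\kappa^+=\theta_\alpha$. Write $G_\beta$ for the restriction of $G$ to $\PP_\beta$. By Lemma \ref{iteration} and Fact \ref{sc}, in $V[G_\alpha]$ we have $\theta_\alpha=\kappa^+$, and $\theta_{\alpha+1}$ is supercompact there.

Let $\I\in N$ be a family of intervals of a linear order $L\in N$, and suppose that $\I$ is not $\kappa$-decomposable. The pair $(L,\I)$ is coded by a bounded subset of $\Theta$. So it belongs to $V[G_{\beta+1}]$ for some $\beta>\alpha$, and $\I$ is not $\kappa$-decomposable in that model either.

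By Lemma \ref{iteration}, $V[G_{\beta+1}]$ is obtained from $V[G_\alpha]$ by forcing first with $\Col(\kappa^+,<\!\theta_{\alpha+1})$ and then with a $\theta_{\alpha+1}$-directed closed forcing. Proposition \ref{indestructible} therefore gives, in $V[G_{\beta+1}]$, a subfamily $\J\subseteq\I$ of size at most $\kappa^+$ which is not $\kappa$-decomposable.

The rest of the iteration is $\theta_{\beta+1}$-closed, so it adds no function from $\J$ to $\kappa$. Hence $\J$ is not $\kappa$-decomposable in $N$.
\end{proof}

\begin{corollary}
The following hold in the model of Theorem \ref{main}.
\begin{enumerate}
\item If $\I$ is a family of intervals and $\lambda\le\Chr(\I)$ is an infinite cardinal, then there is $\J\subseteq\I$ with $|\J|=\Chr(\J)=\lambda$.
\item For every infinite cardinal $\kappa$, a tree is a union of $\kappa$ antichains if and only if each of its subsets of size at most $\kappa^+$ is.
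\end{enumerate}
\end{corollary}
\begin{proof}
For the first item, choose for each cardinal $\kappa<\lambda$ a family $\J_\kappa\subseteq\I$ of size at most $\lambda$ with $\Chr(\J_\kappa)>\kappa$. This is possible by $\RC(\kappa)$ when $\kappa$ is infinite, and by the compactness theorem when $\kappa$ is finite. The union of these families has size at most $\lambda$ and chromatic number at least $\lambda$, as required.

For the second, let $T$ be a tree, and equip it with a lexicographic linear order. Each cone $\{u\in T:t\le_T u\}$ is an interval of this order, and two cones intersect exactly when their roots are comparable. So a subset of $T$ is a union of $\kappa$ antichains exactly when the corresponding family of cones is $\kappa$-decomposable. Now apply $\RC(\kappa)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cum} J.~Cummings, Iterated forcing and elementary embeddings, in \emph{Handbook of Set Theory}, Springer, 2010, 775--883.

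\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Mag} M.~Magidor, Reflecting stationary sets, \emph{J. Symbolic Logic} 47 (1982), 755--771.

\bibitem{Rado} R.~Rado, Theorems on intervals of ordered sets, \emph{Discrete Math.} 35 (1981), 199--201.

\bibitem{Tod83} S.~Todor\v{c}evi\'c, On a conjecture of R.~Rado, \emph{J. London Math. Soc.} (2) 27 (1983), 1--8.

\bibitem{Tod93} S.~Todor\v{c}evi\'c, Conjectures of Rado and Chang and cardinal arithmetic, in \emph{Finite and Infinite Combinatorics in Sets and Logic}, Kluwer, 1993, 385--398.

\end{thebibliography}

\end{document}
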